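# Correlation functions of every order for one-dimensional bosons with attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavnov found explicit formulas for two equal-time ground-state correlation functions of $N$ attractive bosons on a ring, in the regime $\varkappa L\gg1$. We improve this result in three ways. We give a closed formula for every equal-time correlation function. We prove an error bound with the optimal exponential rate, valid for all $N$ and all positions once $\varkappa L\ge C(\log N)/N$. We also compute the time-dependent functions, with all excited states included.

## 1. Setting and previous results

Consider $N\ge2$ bosons on the ring $T=\mathbb R/L\mathbb Z$ with Hamiltonian
$$H=-\sum_j\partial_j^2-2\varkappa\sum_{i<j}\delta(y_i-y_j),\qquad \varkappa>0 .$$
Write $\langle\cdot\rangle$ for the ground-state expectation, $\mathcal E_L$ for the ground-state energy, $\Psi$ for the Bose field and $j=\Psi^\dagger\Psi$ for the density. For $1\le k\le N$, $x,x'\in\mathbb R^k$ and $\operatorname{Re}\tau\ge0$, put
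$$\Gamma_L(x,x';\tau)=L\,\big\langle\Psi^\dagger(x_1)\cdots\Psi^\dagger(x_k)\,e^{-\tau(H-\mathcal E_L)}\,\Psi(x'_k)\cdots\Psi(x'_1)\big\rangle .$$
Real time corresponds to $\tau=\mathrm it$, and we omit $\tau$ when it is $0$.

We set $\varkappa=1$. The general case is $\varkappa^{k-1}\Gamma_{\varkappa L}(\varkappa x,\varkappa x';\varkappa^2\tau)$. Throughout, $\nu=(N-1)/2$.

**Equal times.** The main result of Slavnov [1] concerns fixed $N$ and $x>0$. It says that $L\langle\Psi^\dagger(x)\Psi(0)\rangle$ and $L\langle j(x)j(0)\rangle$ equal, up to $O(L^{-\infty})$,
$$G(x)=\sum_{\ell=1}^Ne^{-x[\nu+(\ell-1)(N-\ell)]}\Big(1+\frac x2(N-2\ell+1)^2\Big),$$
$$G^{\rm den}(x)=\partial_x^2\sum_{\ell=1}^{N-1}e^{-x\ell(N-\ell)}\Big(1+\frac x2(N-2\ell)^2\Big).$$
The error there has no explicit rate and no uniformity in $N$ or $x$.

Earlier, Castin [3] expressed the Fourier transform of the pair distribution as a double sum. Ayet and Brand [4] computed one-body density matrices of soliton states for $N\le10$. Piroli and Calabrese [5] studied the local two- and three-body correlations on the ring. The finite-ring Bethe roots were studied numerically in [6].

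**Unequal times.** Calabrese and Caux [7] found the form factors of one field or one density operator between the ground state and any string state. They evaluated the one- and two-string contributions to the two-point functions. The conclusion of [1] raises the problem of summing over all excitations.

## 2. New results

Let $\Lambda_n=\{y_1<\dots<y_n\}\subset\mathbb R^n$, and let $H_n$ be the $n$-particle Hamiltonian on the line, acting in $L^2(\Lambda_n)$. McGuire's bound state [2] and its energy are
$$\phi_n(y)=\exp\Big(-\frac12\sum_{i<j}|y_i-y_j|\Big),\qquad E_n=-\frac{n(n^2-1)}{12}.$$
With $n=N-k$ and $f_x(y)=\phi_N(x,y)$, define
$$\Gamma(x,x';\tau)=(N-1)!^2\,\big\langle f_x,e^{-\tau(H_n-E_N)}f_{x'}\big\rangle_{L^2(\Lambda_n)}.\tag{1}$$
Theorems 2 and 3 show that this is the limit of $\Gamma_L$ as $L\to\infty$.

**Theorem 1 (all equal-time functions).** List the points of $x$ and $x'$ together as $\xi_1\le\dots\le\xi_{2k}$, and put $d_r=\xi_{r+1}-\xi_r$. Let $h_r$ be the number of points of $x$ minus the number of points of $x'$ among $\xi_1,\dots,\xi_r$. Then
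$$\Gamma(x,x')=(-1)^{k-1}\frac{d}{d\gamma}\bigg|_{\gamma=0}\sum_{p}\prod_{r=1}^{2k-1}(p_r+\gamma)\,e^{-\frac{d_r}4\left[N^2-h_r^2-(p_r+\gamma)^2\right]}.\tag{2}$$
The sum is over integers $N=p_0>p_1>\dots>p_{2k}=-N$ whose consecutive differences are all odd.

Slavnov's formulas are special cases.

- For $k=1$, putting $p_1=N+1-2\ell$ gives $G$.
- For $k=2$ with both tuples equal to $(0,x)$, we have $d_1=d_3=h_2=0$. The sums over $p_1$ and $p_3$ telescope, and their product is $-\frac1{16}[N^2-(p_2+\gamma)^2]^2+O(\gamma^2)$. This gives $G^{\rm den}$.

A *lift* of a tuple of points of $T$ is a choice of real representatives, taken modulo a common shift in $L\mathbb Z$. Let $\Gamma^{\rm cut}(x,x')$ be the sum of $\Gamma$ over the lifts of $(x,x')$ of diameter less than $L$. There are at most $2k$ terms, one for each way of cutting the ring between the points. In the special case $k=N$, lift $x$ and $x'$ independently instead, each with diameter less than $L$.

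**Theorem 2 (finite-size error).** There are absolute constants $C_0,C$ with the following property. Put $g=(N-1)L$. If $g\ge C_0\log N$, then for all $1\le k\le N$ and all $x,x'\in T^k$,
$$\big|\Gamma_L(x,x')-\Gamma^{\rm cut}(x,x')\big|\le(eN)^{2k}N^{C}g^2e^{-g/2}.$$

In particular, for $0<x<L$,
$$L\langle\Psi^\dagger(x)\Psi(0)\rangle=G(x)+G(L-x)+O(N^Cg^2e^{-g/2}),\tag{3}$$
and the same holds for the densities with $G^{\rm den}$. So Slavnov's formulas hold on $0<x\le L/2$ with error $O(N^Cg^2e^{-g/4})$. This is small as soon as $\varkappa L\gg(\log N)/N$, even if $\varkappa L\to0$.

The exponent in Theorem 2 is optimal for every $N$. Indeed, as $x\downarrow0$ the left side of (3) tends to $N=G(0)$, so the size of the error tends to $G(L)\ge ge^{-g/2}$.

For the last theorem we need some notation. Given positive integers with $n_1+\dots+n_r=n$ and $u\in\mathbb R^r$, the *string configuration* $z\in\mathbb C^n$ lists the numbers $\mathrm iu_j+\frac{n_j+1}2-a$ for $1\le a\le n_j$, $1\le j\le r$. For symmetric $F$, set
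$$\int F\,d\mu_n=\sum_{r=1}^n\frac1{r!}\sum_{n_1+\dots+n_r=n}\int_{\mathbb R^r}F(z)\det\bigg[\frac1{\frac{n_i+n_j}2+\mathrm i(u_i-u_j)}\bigg]_{i,j=1}^r\frac{d^ru}{(2\pi)^r}.\tag{4}$$
Write $c(I,J)=\prod_{i\in I,\,j\in J}\big(1+\frac1{z_i-z_j}\big)$.

For $x\in\mathbb R$, define
$$v_m(u)=e^{-\mathrm imux-\tau(mu^2+E_m)}\prod_{a=0}^{m-1}\Big(u^2+\big(\tfrac{N-m}2+a\big)^2\Big)^{-2},$$
$$K_m(s,s')=e^{-m(s+s')/2}\int_{\mathbb R} v_m(u)e^{-\mathrm iu(s-s')}\frac{du}{2\pi}\qquad(m<N),$$
$$\det\Big(1+\sum_{m=1}^{N-1}\zeta^mK_m\Big)_{L^2(0,\infty)}=\sum_{l\ge0}\mathcal D_l(x,\tau)\,\zeta^l .$$

**Theorem 3 (time dependence).** Fix $N$. Let $1\le k<N$, $n=N-k$ and $\operatorname{Re}\tau\ge0$.

**(a)** We have $\Gamma_L=\Gamma+O(1/L)$, uniformly for bounded $x,x',\tau$, and
$$\Gamma(x,x';\tau)=(N-1)!^2\int\overline{F_x(z)}\,F_{x'}(z)\,e^{\tau(E_N+\sum z_j^2)}\,d\mu_n .$$
Here, for $x_1\le\dots\le x_k$,
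$$F_x(z)=\sum_{I_1\sqcup\dots\sqcup I_k=\{1,\dots,n\}}f_x(y^I)e^{z\cdot y^I}\prod_{a<b}c(I_a,I_b)\prod_{a=1}^k\frac{|I_a|!}{\prod_{j\in I_a}(\nu-M_{a-1}+z_j)(M_a-1-\nu-z_j)}.$$
The sets $I_a$ may be empty, $y^I_j=x_a$ for $j\in I_a$, and $M_a=\sum_{b\le a}(|I_b|+1)$.

**(b)** For $x\in\mathbb R$,
$$\lim_{L\to\infty}L\big\langle\Psi^\dagger(x)^ke^{-\tau(H-\mathcal E_L)}\Psi(0)^k\big\rangle=\frac{(N-1)!^4}{(k-1)!^2}\,e^{\tau E_N}\,\mathcal D_{N-k}(x,\tau).$$
If $\operatorname{Re}\tau>0$, this coefficient is a single contour integral:
$$\mathcal D_n=\frac1{n!}\int\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}\prod_{j=1}^n\frac{e^{\tau z_j^2-xz_j}}{(\nu^2-z_j^2)^2}\,\frac{dz_j}{2\pi\mathrm i}.\tag{5}$$
The contours are the lines $\operatorname{Re}z_j=\eta_j$, with $|\eta_j|<\nu$ and $\eta_j>\eta_{j+1}+1$.

**(c)** As distributions in $x-x'$, $L\langle j(x)e^{-\tau(H-\mathcal E_L)}j(x')\rangle$ converges to $S(x-x',\tau)$, where
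$$S(x,\tau)=N^3\int_{\mathbb R}\frac{e^{-\mathrm iNux-\tau Nu^2}}{\prod_{a=1}^{N-1}(1+u^2/a^2)^2}\frac{du}{2\pi}+(N-1)!^4e^{\tau E_N}\,\partial_x^4\mathcal D_N(x,\tau).$$
Convergence here means after testing against $h_1(x)h_2(x')$ with $h_1,h_2\in C_c^\infty(\mathbb R)$.

Parts (b) and (c) carry out the summation asked for in [1]. One Fredholm determinant generates both the field and the density correlations.

The single-point form factors used in (b) and (c) are known [7, 8]. The resummation technique comes from work on the KPZ equation [10, 11]. What Theorem 3 adds is the form factor of $k$ fields at arbitrary points, the completely summed correlation functions, and the proof that they are the limits of the ring correlations.

**Limitations.** We do not claim that the factor $\log N$ in Theorem 2 is necessary; the mean-field transition to a uniform state occurs at $NL=\pi^2$ [5]. The error in Theorem 3 is not uniform in $N$.

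## 3. Proof of Theorem 1

By continuity we may assume that the $\xi_r$ are distinct. Let $M(s)$ and $M'(s)$ count the points of $(x,y)$ and of $(x',y)$ to the left of $s$. The sum of all pair distances in $(x,y)$ is $\int M(N-M)\,ds$. With $h=M-M'$ and $p=N-M-M'$, this gives
$$f_x(y)f_{x'}(y)=\exp\Big(-\frac14\int_{\mathbb R}\big(N^2-h(s)^2-p(s)^2\big)\,ds\Big).$$
The function $h$ equals $h_r$ on $(\xi_r,\xi_{r+1})$ and vanishes outside $[\xi_1,\xi_{2k}]$. The function $p$ decreases from $N$ to $-N$. It drops by $1$ at each $\xi_r$ and by $2$ at each $y_j$.

Put $\xi_0=-\infty$ and $\xi_{2k+1}=\infty$. Fix the number of $y_j$ in each interval $(\xi_r,\xi_{r+1})$. This fixes the set $J_r$ of values of $p$ on that interval. Each $J_r$ is a nonempty progression of step $2$, and
$$\max J_0=N,\qquad \max J_{r+1}=\min J_r-1,\qquad \min J_{2k}=-N.$$
The integral over $y$ now factorizes.

- Each of the two unbounded intervals gives $\prod_{l\in J_r\setminus\{p_r\}}4/(p_r^2-l^2)$, where $p_0=N$ and $p_{2k}=-N$.
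- A bounded interval gives $e^{-(N^2-h_r^2)d_r/4}$ times the divided difference of $t\mapsto e^{td_r}$ at the nodes $l^2/4$, $l\in J_r$. This is the Hermite–Genocchi formula.

Nodes can coincide. We therefore replace every level $l$ by $l+\gamma$ in these products and divided differences; $\gamma$ plays the role of the twist in [1]. The result is continuous at $\gamma=0$, and the nodes are distinct for small $\gamma\ne0$. Writing $P_r=p_r+\gamma$, we get
$$\frac{\Gamma}{(N-1)!^2}=\lim_{\gamma\to0}\sum_{J}\sum_{\substack{p_r\in J_r\\1\le r<2k}}\prod_{r=1}^{2k-1}e^{-\frac{d_r}4(N^2-h_r^2-P_r^2)}\prod_{r=0}^{2k}\prod_{l\in J_r\setminus\{p_r\}}\frac4{P_r^2-(l+\gamma)^2}.$$
The sequences $p$ that occur are exactly those in (2).

Fix $p$ and sum over $J$. Consider consecutive values $P=P_r$ and $P'=P_{r+1}=P-2m-1$. We must choose the number $i\in\{0,\dots,m\}$ of elements of $J_r$ below $p_r$. Then $J_{r+1}$ has $m-i$ elements above $p_{r+1}$. These choices are independent for different $r$, and each gives the factor
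$$\sum_{i=0}^m\prod_{a=1}^i\frac1{a(P-a)}\prod_{b=1}^{m-i}\frac{-1}{b(P'+b)}
=\sum_{i=0}^m\frac{(-1)^{m-i}}{i!\,(m-i)!}\,\frac{\prod_{a=i+1}^{i+m}(P-a)}{\prod_{a=1}^{2m}(P-a)}
=\frac{(-1)^m}{\prod_{a=1}^{2m}(P-a)}.$$
The last step is the $m$-th finite difference of a polynomial in $i$ with leading term $(-i)^m$.

The numbers $m$ add up to $n$. The denominators together contain $l+\gamma$ once for each integer $|l|<N$ other than $p_1,\dots,p_{2k-1}$. So the product of these factors is
$$(-1)^n\,\frac{P_1\cdots P_{2k-1}}{\prod_{|l|<N}(l+\gamma)}=\frac{(-1)^{k-1}\,P_1\cdots P_{2k-1}}{\gamma\,\prod_{l=1}^{N-1}(l^2-\gamma^2)}.$$
Since the limit $\gamma\to0$ exists, the sum in (2) vanishes at $\gamma=0$, and the limit is given by its derivative. ∎

## 4. Proof of Theorem 2

Put $q=e^{-g/2}$, $\phi=\phi_N$ and $\bar m=\min(m,N-m)$. The letter $C$ denotes absolute constants independent of $C_0$, and $C_0$ is taken sufficiently large. Since $N\ge2$, constant factors can be absorbed in $N^C$.

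We use the Bethe function
$$\mathcal B_z(y)=\sum_{\sigma}c(z_\sigma)e^{z_\sigma\cdot y},\qquad c(z)=\prod_{i<j}\Big(1+\frac1{z_i-z_j}\Big),\tag{6}$$
where $z_\sigma$ runs over the permutations of $z$. It solves the Schrödinger equation in the ordered sector with energy $-\sum z_j^2$. It also satisfies the contact conditions $(\partial_{j+1}-\partial_j+1)\mathcal B_z=0$ at $y_j=y_{j+1}$.

### Step 1. The ground state on the ring

Following the variational idea of Yang and Yang [12], minimize
$$\frac L2\sum_jz_j^2-\sum_{j<l}\omega(z_j-z_l),\qquad\omega(u)=(u+1)\log(u+1)-(u-1)\log(u-1),$$
over real $z$ with $z_j-z_{j+1}\ge1$. Since $\omega$ grows logarithmically and $\omega'(1+)=+\infty$, the minimum is attained at an interior point. There
$$Lz_j=\sum_{l>j}\log S_{jl}-\sum_{l<j}\log S_{lj},\qquad S_{jl}=\frac{z_j-z_l+1}{z_j-z_l-1}>1\quad(j<l).\tag{7}$$

Let $\{\cdot\}$ denote the fractional part. For distinct points of $T$, define
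$$\psi(y)=\sum_{\pi\in\mathfrak S_N}\prod_{j<l}S_{jl}^{-\{(y_{\pi(l)}-y_{\pi(j)})/L\}}.\tag{8}$$
This function is symmetric, periodic, translation invariant and positive. For $y_1<\dots<y_N<y_1+L$, equation (7) turns the term $\pi$ into
$$e^{\sum_j z_jy_{\pi(j)}}\prod_{j<l,\ \pi(j)>\pi(l)}S_{jl}^{-1}.$$
So $\psi=\mathcal B_z/c(z)$ there. By symmetry and periodicity, $\psi$ satisfies all contact conditions on the ring. It is a positive eigenfunction, hence the ground state, and $\mathcal E_L=-\sum z_j^2$.

Next we estimate the roots. If $l-j\ge2$, then $S_{jl}\le\frac{l-j+1}{l-j-1}$. By telescoping,
$$\prod_{l:\ l\ge j+2}S_{jl}\le N^2\quad\text{for each } j,\qquad\prod_{j:\ j\le l-2}S_{jl}\le N^2\quad\text{for each } l.\tag{9}$$
Let $Y_m=z_1+\dots+z_m$. By (7), $Y_N=0$ and $e^{LY_m}=\prod_{j\le m<l}S_{jl}$. Also
$$Y_m=\frac1N\sum_{j\le m<l}(z_j-z_l)\ge\frac{m(N-m)}2.$$
For $1\le m<N$ we have $m(N-m)\ge(N-1)\big(1+\frac{\bar m-1}3\big)$. Therefore (9) gives
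$$S_{m,m+1}\ge N^{-2\bar m}e^{Lm(N-m)/2}\ge N^{-2}q^{-1}\big(N^{-2}e^{g/6}\big)^{\bar m-1}\ge N^{-2}q^{-1}\ge2 .$$
Hence $z_m-z_{m+1}-1\le4N^2q$, and so
$$0\le Y_m-\tfrac12m(N-m)\le4N^4q.\tag{10}$$

### Step 2. Comparison with the bound state on the line

For a lift of $y\in T^N$, let $s_1<\dots<s_N$ be its ordered coordinates. Put
$$t_m=s_{m+1}-s_m,\qquad D=s_N-s_1,\qquad w_i=\Big\lfloor\frac{s_{N+1-i}-s_i}L\Big\rfloor,\qquad W=\sum_{i\le N/2}w_i .$$
On this lift, $\phi=\exp\big(-\frac12\sum_m m(N-m)t_m\big)$. Call the lift *short* if $D<L$, or equivalently $W=0$. There are exactly $N$ short lifts.

The permutations in (8) correspond bijectively to the lifts with all $t_m<L$, the permutation being the order of the particles. By (7), the corresponding term equals
$$e^{-\sum_m Y_mt_m}\prod_{l-j\ge2}S_{jl}^{\lfloor(s_l-s_j)/L\rfloor}.$$
By (10), the first factor lies between $\phi\,e^{-4N^4qD}$ and $\phi$.

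The exponent of $S_{jl}$ is at most $w_i$, where $i=\min(j,N+1-l)$. The pairs with a given $i$ have $j=i$ or $l=N+1-i$. So by (9) the second factor lies between $1$ and $N^{4W}$.

Define the following sums over lifts:
$$\Phi=\sum_{\rm short}\phi,\qquad V=\sum_{\rm short}e^{\nu D}\phi,\qquad U=\sum_{\text{not short}}N^{4W}\phi .$$
We have shown that
$$|\psi-\Phi|\le R:=4N^4qL\,\Phi+U.\tag{11}$$

### Step 3. Norm bounds

Integrating over the gaps gives
$$\mathcal N:=\int_{\mathbb R^{N-1}}\phi(0,y)^2dy=\frac{N!}{(N-1)!^2}.$$
Under the probability measure $\mathbb P=\phi(0,y)^2dy/\mathcal N$, the gaps $t_m$ are independent exponential variables with rates $m(N-m)$.

For translation-invariant $F$ on $T^N$, let $\|F\|^2=\mathcal N^{-1}\int_{T^{N-1}}F(0,y)^2dy$. A sum over lifts unfolds this integral into one over $\mathbb R^{N-1}$. We claim that
$$\|\Phi\|^2\le N,\qquad\|V\|\le N^Cg,\qquad\|U\|\le N^Cgq.\tag{12}$$

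Treating the factors $m=1$ and $m=N-1$ separately, we find
$$\mathbb E\,e^{(N-1-1/L)D}\le g^2\prod_{m=2}^{N-2}\frac{m(N-m)}{(m-1)(N-m-1)}\le g^2N^2 .$$
Therefore
$$\mathbb P(D\ge L)\le eN^2g^2q^2,\qquad\mathbb E\big[e^{2\nu D};D<L\big]\le eN^2g^2.\tag{13}$$
The bounds on $\Phi$ and $V$ follow by Cauchy–Schwarz over the $N$ short lifts.

To bound $U$, we first count the lifts with $W=w\ge1$.

- There are at most $2^w$ possible nonincreasing sequences $(w_i)$. Each has $r\le w$ nonzero terms.
- The labels of the $r$ lowest and the $r$ highest particles can be chosen in at most $N^{2w}$ ways.
- The remaining particles span less than $L$, so they have at most $N$ lifts. Take one of them as a reference point, or take $s_r$ if none remain.
- For $i\le r$, each of $s_i$ and $s_{N+1-i}$ lies on a known side of the reference point, within distance $(w_i+1)L$. So each has at most $w_i+1\le2^{w_i}$ possible positions.

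The count is thus at most $8^wN^{2w+1}\le N^{6w}$. Hence $\sum_{\text{not short}}N^{-7W}\le1$, and Cauchy–Schwarz gives
$$\|U\|^2\le\mathbb E\big[N^{15W};W\ge1\big].\tag{14}$$

The event $W=1$ is controlled by (13). For $w\ge2$, now put $r=\min(w,\lfloor N/2\rfloor)$. If $W=w$, then
$$X:=\sum_{i\le r}(s_{N+1-i}-s_i)=\sum_m\min(\bar m,r)\,t_m\ge wL.$$
The numbers
$$\theta_m=\frac78\,\frac{(N-r)\min(\bar m,r)}{m(N-m)}$$
satisfy $\theta_m\le\frac78$ and $\sum\theta_m\le2r(1+\log N)$. Thus
$$\mathbb E\,e^{\frac78(N-r)X}=\prod_m(1-\theta_m)^{-1}\le e^{8\sum\theta_m}\le N^{Cw}.$$

We have $N-r\ge\frac23(N-1)$ when $w=2$, and $N-r\ge\frac12(N-1)$ when $w\ge3$. In both cases $\frac78(N-r)w\ge(N-1)(1+\frac w{12})$. Markov's inequality gives
$$\mathbb P(W=w)\le q^2\big(N^Ce^{-g/12}\big)^w .$$
For large $C_0$, summing this in (14) proves (12). It follows that $\|R\|\le N^Cgq\le1$.

### Step 4. Pointwise bounds

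On the sector $y_1<\dots<y_N<y_1+L$, no difference of lifted coordinates crosses a multiple of $L$. So each of $\Phi,U,V,R$ is there a fixed positive combination of exponentials $e^{b\cdot y}$ with all $|b_j|\le N$. The series for $U$ converges almost everywhere by (12), and hence uniformly.

By symmetry, each of these four functions extends continuously across collisions, and its logarithm is $N$-Lipschitz in every coordinate. At a collision we define "short" by taking the limit from one adjacent sector.

Fix $x,x'$ and put
$$[F,F']=\frac{N!}{n!\,\mathcal N}\int_{T^n}F(x,y)F'(x',y)\,dy,\qquad\text{so that}\qquad\Gamma_L=\frac{[\psi,\psi]}{\|\psi\|^2}.$$
Let $F$ and $F'$ be among the four functions. Averaging $x_2,\dots,x_k$ over intervals of length $1/N$ gives
$$\int_{T^n}F(x,y)^2dy\le(e^2N)^{k-1}\mathcal N\|F\|^2,\qquad\text{hence}\qquad[F,F']\le(eN)^{2k}\|F\|\,\|F'\|.\tag{15}$$
By (11), (12) and (15),
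$$\big|[\psi,\psi]-[\Phi,\Phi]\big|\le(eN)^{2k}N^Cgq.$$

Now consider pairs consisting of a lift of $(x,y)$ and a lift of $(x',y)$, with diameters $D$ and $D'$. Call such a pair *good* if both members come from one lift of $(x,x',y)$ in which $(x,x')$ has diameter less than $L$. For $k=N$, good means $D,D'<L$. By unfolding, $\Gamma^{\rm cut}$ is the same expression as $[\Phi,\Phi]$, but summed over good pairs instead of pairs of short lifts.

Every pair that is not good has $D+D'\ge L$. For $k=N$ this is clear. For $k<N$ there are two cases.

- If the two lifts of $y$ differ, some difference $y_a-y_b$ changes between them by a nonzero multiple of $L$. This forces $D+D'\ge L$.
- If they agree, the two configurations share a point. So $D+D'$ is at least the diameter of $(x,x')$, which is at least $L$.

For such pairs $1\le q\,e^{\nu(D+D')}$. Good pairs with a member that is not short are controlled by $U$. Hence
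$$\big|[\Phi,\Phi]-\Gamma^{\rm cut}\big|\le q[V,V]+[U,\Phi]+[\Phi,U]+[U,U]\le(eN)^{2k}N^Cg^2q .$$

In the same way, equal lifts contribute $\mathbb P(D<L)$ to $\|\Phi\|^2$, and distinct lifts contribute at most $q\|V\|^2$. Together with (11)–(13), this gives
$$\big|\|\psi\|^2-1\big|\le N^Cg^2q\le\tfrac12.\tag{16}$$
Since $[\psi,\psi]\le(eN)^{2k}N^C$, dividing by $\|\psi\|^2$ completes the proof. ∎

## 5. Proof of Theorem 3

We use two published results. For $f\in L^1\cap L^2(\Lambda_n)$, put $\hat f(z)=\int_{\Lambda_n}\mathcal B_z(y)f(y)\,dy$, with $\mathcal B_z$ as in (6).

**Plancherel formula** (Prolhac and Spohn [9, Theorem 2]). For $\operatorname{Re}\tau\ge0$,
$$\langle f_1,e^{-\tau H_n}f_2\rangle_{L^2(\Lambda_n)}=\int\overline{\hat f_1}\,\hat f_2\,e^{\tau\sum z_j^2}\,d\mu_n.\tag{17}$$
Their normalization constants are collected in the Cauchy determinant in (4). They state the formula for the kernel with $\tau>0$; it extends to $\operatorname{Re}\tau\ge0$ by analyticity and continuity.

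**Residue expansion** (Borodin, Bufetov and Corwin [10, Section 5]). Let $n<N$, and let $v$ be holomorphic in $|\operatorname{Re}z|<\nu$ with Gaussian decay on closed substrips. With the contours of (5),
$$\frac1{n!}\int\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}\prod_jv(z_j)\frac{dz_j}{2\pi\mathrm i}=\int\prod_jv(z_j)\,d\mu_n.\tag{18}$$
In [10] the strings start on the line $\operatorname{Re}z=\eta_n$. Moving them linearly to their centred positions crosses no pole, because they stay in the strip and the Cauchy denominators keep positive real part.

### Step 1. Form factors

Write $(\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1)$. The case $k=1$ of the next lemma is the overlap formula of Imamura and Sasamoto [8].

**Lemma.** Let $x_1\le\dots\le x_k$ and $\alpha_1,\dots,\alpha_k>0$. Put
$$f(y)=\phi_n(y)\prod_{a,j}e^{-\alpha_a|y_j-x_a|/2},\qquad \lambda=\frac12\Big(n-1+\sum_a\alpha_a\Big).$$
Then, for $\mu_n$-almost every $z$,
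$$\hat f(z)=\sum_{I_1\sqcup\dots\sqcup I_k}f(y^I)e^{z\cdot y^I}\prod_{a<b}c(I_a,I_b)\prod_a\frac{(\alpha_a)_{|I_a|}}{\prod_{j\in I_a}(\lambda-M_{a-1}+z_j)(M_a-1-\lambda-z_j)},$$
where now $M_a=\sum_{b\le a}(|I_b|+\alpha_b)$.

*Proof.* Each term of $\mathcal B_zf$ is integrable on the open set of $z$ satisfying
$$\operatorname{Re}z\cdot y<\frac12\sum_{i<j}|y_i-y_j|+\frac12\sum_a\alpha_a\sum_j|y_j|\qquad\text{for all } y\ne0 .$$
This set contains all string configurations. It suffices to treat generic $z$ in it. Indeed, both sides of the formula are continuous at string configurations whose $u_j$ are distinct and nonzero.

Give each $y_j$ mass $1$, and give $x_a$ mass $\alpha_a$. On a region where the order of all points is fixed, $\log f$ is affine in $y$. Its slope in $y_j$ is $\lambda$ minus the mass to the left of $y_j$.

On each interval between consecutive $x_a$, apply the elementary formula
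$$\int_{s<y_1<\dots<y_m<s'}e^{b\cdot y}dy=\sum_{l=0}^me^{s(b_1+\dots+b_l)+s'(b_{l+1}+\dots+b_m)}\prod_{i=1}^l\frac{-1}{b_i+\dots+b_l}\prod_{i=l+1}^m\frac1{b_{l+1}+\dots+b_i}.$$
For $s=-\infty$ only the term $l=0$ occurs, and for $s'=\infty$ only the term $l=m$.

Each term attaches every particle to an endpoint of its interval. Let $I_a^-$ and $I_a^+$ index the $z_j$ attached to $x_a$ from the left and from the right, and put $I_a=I_a^-\cup I_a^+$. The exponentials combine to $f(y^I)e^{z\cdot y^I}$, and $c(z_\sigma)$ factorizes over these sets and their pairs.

Fix $a$ and put $A=\lambda-M_{a-1}$, $B=M_a-1-\lambda$. The sum over the orderings of $I_a^-$, of size $l$, is
$$\sum_{\sigma}c(z_\sigma)\prod_{i=1}^l\frac1{\sum_{j\le i}(z_{\sigma(j)}+A-j+1)}=\prod_{j\in I_a^-}\frac1{A+z_j}.$$
This follows by induction on $l$. Fix the last element of the ordering and use
$$\sum_j(A+z_j)\prod_{i\ne j}\Big(1+\frac1{z_i-z_j}\Big)=\sum_j(A+z_j)-\binom l2,$$
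which is the residue theorem for $(A+w)\prod_i\frac{w-z_i-1}{w-z_i}$. By reflection, the orderings of $I_a^+$ give $\prod_{j\in I_a^+}(B-z_j)^{-1}$.

It remains to sum over the splittings of $I_a$, which has size $m$, say. After multiplying by $\prod_{j\in I_a}(A+z_j)(B-z_j)$, that sum is
$$Q_m=\sum_{I^-\sqcup I^+=I_a}c(I^-,I^+)\prod_{j\in I^-}(B-z_j)\prod_{j\in I^+}(A+z_j).$$
This function is symmetric and has at most simple poles on the hyperplanes $z_i=z_j$. It is therefore a polynomial. Send one variable to infinity, pairing the terms that differ only in where this variable is placed. The limit is $(A+B-m+1)Q_{m-1}$. By induction, $Q_m=(A+B-m+1)_m=(\alpha_a)_m$. ∎

### Step 2. The formulas on the line

With all $\alpha_a=1$, the lemma gives $\hat f_x=F_x$. Then (1) and (17) give the formula in (a).

For a single point $x$ of mass $\alpha$, the lemma gives
$$\hat f(z)=(\alpha)_n\,e^{xP}\prod_j(\lambda^2-z_j^2)^{-1},\qquad P=\sum_jz_j.\tag{19}$$
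On string configurations, $P$ is imaginary and the product is real. Take $\alpha=k$, so that $\lambda=\nu$ and $(k)_n=(N-1)!/(k-1)!$. The value of $\Gamma$ needed in (b) is then
$$\frac{(N-1)!^4}{(k-1)!^2}\,e^{\tau E_N}\int\prod_jv(z_j)\,d\mu_n,\qquad v(z)=\frac{e^{\tau z^2-xz}}{(\nu^2-z^2)^2}.$$

The product of $v$ over a string of length $m$ is $v_m(u)$, which is integrable for $m<N$. Put $e_{m,u}(s)=e^{-s(m/2+\mathrm iu)}$. Then
$$K_m=\int v_m(u)\,|e_{m,u}\rangle\langle e_{m,u}|\,\frac{du}{2\pi},$$
so $K_m$ is trace class. The determinant in (4) is the Gram determinant of the vectors $e_{n_j,u_j}$. The Fredholm expansion therefore shows that $\mathcal D_l$ is the part of $\int\prod v(z_j)\,d\mu_l$ in which all strings are shorter than $N$. For $l=n<N$ this is the whole integral. With (18), this gives both formulas in (b).

For (c), let $h\in C_c^\infty(\mathbb R)$ be real and let $j(h)=\sum_ih(y_i)$. Put $f_{\epsilon,x}=\phi_N\,e^{-\epsilon\sum_i|y_i-x|/2}$. Then
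$$\partial_x^2f_{\epsilon,x}=\Big(-\epsilon\sum_i\delta(x-y_i)+O(\epsilon^2)\Big)f_{\epsilon,x},\qquad\|f_{\epsilon,x}\|_{L^2}=O(\epsilon^{-1/2}).$$
Hence $-\epsilon^{-1}\int h''(x)f_{\epsilon,x}\,dx\to j(h)\phi_N$ in $L^2$ as $\epsilon\downarrow0$. The transform is an isometry by (17). So (19), with $n=N$ and $\alpha=\epsilon$, gives
$$\widehat{j(h)\phi_N}(z)=-(N-1)!\,P^2\prod_j(\nu^2-z_j^2)^{-1}\int h(x)e^{xP}dx\qquad\mu_N\text{-a.e.}$$

By (17), the form $(N-1)!^2\langle j(h_1)\phi_N,e^{-\tau(H_N-E_N)}j(h_2)\phi_N\rangle$ has the distributional convolution kernel
$$(N-1)!^4e^{\tau E_N}\int P^4\prod_jv(z_j)\,d\mu_N .$$
A single string has $P=\mathrm iNu$ and measure $du/(2\pi N)$, and gives the first term of $S$. In every other configuration all strings are shorter than $N$, and $P^4$ acts as $\partial_x^4$. These give the second term.

### Step 3. From the ring to the line

Here constants may depend on $N$. Identify $T$ with $I=(-L/2,L/2)$, and let $x$ be bounded. For $y\in I^n$, the tuple $(x,y)$ is itself a short lift. Every other lift has $D\ge L/2-|x_1|$, and $\phi\le e^{-\nu D}$ always holds. So (11), (12) and (15) give
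$$\|\psi(x,\cdot)-f_x\|_{L^2(I^n)}=O(e^{-cL})$$
for some $c>0$. Integrating the case $k=1$ over the support of $h$ gives the same bound for $j(h)(\psi-\phi_N)$ in $L^2(I^N)$. Moreover, $\|\psi\|=1+O(e^{-cL})$ by (16), and $\mathcal E_L=E_N+O(e^{-cL})$ by (10).

Let $\chi(y)=\prod_j\chi_0(y_j/L)$, where $\chi_0\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$. The ring and line interactions agree on the support of $\chi$. So for $f$ in the domain of $H_n$, the function $\chi f$ lies in the domain of the ring Hamiltonian $H$, and
$$H\chi f-\chi H_nf=-2\nabla\chi\cdot\nabla f-(\Delta\chi)f.$$
The right side has $L^2$ norm $O(L^{-1})\|f\|_{H^1}$.

Both Hamiltonians are bounded below, uniformly for $L\ge1$. The operator $e^{-\tau H_n}$ is bounded on its form domain, the Sobolev space $H^1$. Duhamel's formula and a density argument therefore give, uniformly for bounded $\tau$ with $\operatorname{Re}\tau\ge0$,
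$$\|e^{-\tau H}\chi f-\chi e^{-\tau H_n}f\|_{L^2}=O(L^{-1})\,\|f\|_{H^1},\qquad f\in H^1.$$

The functions $f_x$ and $j(h)\phi_N$ lie in $H^1$ and decay exponentially. Inserting or removing $\chi$ in front of them costs $O(e^{-cL})$. Hence the ring correlations in (a) and (b), and the tested correlations in (c), differ from the line expressions of Step 2 by $O(1/L)$. ∎
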